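\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\M{\overline{\mathcal{M}}}
\def\Si{\Sigma}
\def\La{\Lambda}
\def\Om{\Omega}
\def\om{\omega}
\def\ve{\varepsilon}
\def\ev{\mathrm{ev}}
\def\vir{\mathrm{vir}}
\def\res{\mathrm{res}}
\def\RT{\mathrm{RT}}
\def\eu{\mathbf{e}}
\def\lra{\longrightarrow}
\def\lr#1{\langle #1\rangle}
\def\blr#1{\big\langle #1\big\rangle}
\def\pf{\noindent{\it Proof:} }
\def\done{\hfill$\square$\medskip}

\begin{document}

\title{Genus-Two Curves with a Fixed Complex Structure in $\P^2$ and $\P^3$:\\
A Short Proof of Zinger's Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
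\maketitle

\begin{abstract}
\noindent
We give a short proof of Zinger's formulas for the numbers of genus-two curves
with a fixed complex structure in $\P^2$ and $\P^3$.
Twisting the target by translations produces exact equations for the space of
stable maps. The correction to the symplectic invariant is then read off
from the residual intersection formula.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Results}

Let $\Si$ be a smooth projective complex curve of genus two, and let $d\ge1$.
Let $\mu=(\mu_1,\ldots,\mu_N)$ consist either of $3d-2$ general points in $\P^2$,
or of $p$ general points and $q$ general lines in $\P^3$ with $2p+q=4d-3$.
Write $\cH_{\Si,d}(\mu)$ for the set of tuples $(y_1,\ldots,y_N;f)$ in which
$f:\Si\to\P^n$ has degree~$d$, is birational onto its image, and sends each
$y_l\in\Si$ into~$\mu_l$.
This set is finite and $\mathrm{Aut}(\Si)$ acts on it freely.
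A general $\Si$ has two automorphisms. So the number of degree-$d$ curves
that meet the constraints and are normalized by such a $\Si$ is
$$n_{2,d}(\mu)=\tfrac12\big|\cH_{\Si,d}(\mu)\big|.$$

The analogous genus-one numbers were found by Pandharipande~\cite{P1},
who degenerated the domain, and by Ionel~\cite{I}, who compared them with
the symplectic invariants of Ruan and Tian~\cite{RT}.
Zinger~\cite{Z1} determined $n_{2,d}(\mu)$ by the second method.
His proof rests on the gluing theory of~\cite{Z3} and on estimates
of up to third order along each boundary stratum.
It is extended to del Pezzo surfaces in~\cite{BMT}.
For $\P^2$ there is also a proof by degeneration, begun by Katz, Qin,
and Ruan~\cite{KQR} and completed in~\cite{Z2}, which examines twenty types of
degenerate domain. For $\P^3$ we know of no proof other than that of~\cite{Z1}.

We prove both main theorems of~\cite{Z1} by a single argument.
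Let $n_d$ be the number of rational plane curves of degree $d$ through
$3d-1$ general points.

\begin{thm}[Zinger]
\label{p2}
In $\P^2$, for every $d\ge1$,
$$n_{2,d}=3(d^2-1)n_d+\frac12\sum_{d_1+d_2=d}
\Big(d_1^2d_2^2+28-16\frac{9d_1d_2-1}{3d-2}\Big)
\binom{3d-2}{3d_1-1}d_1d_2n_{d_1}n_{d_2}.$$
\end{thm}

\begin{thm}[Zinger]
\label{p3}
In $\P^3$, for every $d\ge1$, we have
$2n_{2,d}(\mu)=\RT_{2,d}(\cdot;\mu)-CR(\mu)$, where
\begin{align*}
\tfrac12CR(\mu)={}&\blr{480a^3\psi+476a^2\psi^2+240a\psi^3+49\psi^4,\cV_1}
+36\tau_3\\
&-\blr{324a^2+144a(\psi_1+\psi_2)+27(\psi_1^2+\psi_2^2)+25\psi_1\psi_2,\cV_2}.
\end{align*}
The invariant $\RT_{2,d}(\cdot;\mu)$ and all these intersection numbers are computable.
\end{thm}

Here $\cV_k$ is the space of $k$-tuples of pointed rational curves through
a common point, the brackets include the constraints $\mu$, and
$\tau_3=\lr{1,\cV_3}$; see Subsection~\ref{notation}.
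For every smooth $\Si$, general or not, the proof shows that
$|\cH_{\Si,d}(\mu)|$ is twice the number given by these formulas.

Several ideas below come from earlier work.
The plan of subtracting a correction from $\RT_{2,d}$ is that of \cite{I} and~\cite{Z1}.
Theorem~\ref{str} is an exact holomorphic counterpart of the power series
expansion in \cite[Section~4]{Z1}; related residue conditions on contracted
components appear in~\cite{RS}.
The cusp and tacnode formulas of Lemma~\ref{cusps} and the plane intersection numbers
of Subsection~\ref{final} are also in~\cite{Z1}, and we reprove them.
Our two blowups are modeled on those of Vakil and Zinger~\cite{VZ}.
Treating the two obstruction equations one after the other, with special
attention to Weierstrass and conjugate points, is a feature of \cite{Z1} and
of the resolution of Hu, Li, and Niu~\cite{HLN}; see also~\cite{BC}.
The passage to an affine bundle in Subsection~\ref{setup} is Jouanolou's device.

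No result of these papers is assumed. We use intersection theory as in~\cite{F},
Kleiman's transversality theorem~\cite{Kl}, the Fulton--MacPherson spaces~\cite{FM},
and the foundations of Gromov--Witten theory, including the genus-zero recursions.

\subsection{Summary}

The symplectic invariant exceeds $|\cH_{\Si,d}(\mu)|$ by the contribution of
the stable maps that contract~$\Si$. Two constructions make this contribution
easy to find.

In Section~\ref{analysis}, we deform $\Si\times\P^n$ to a $\P^n$-bundle whose
transition functions are translations, with class
$\nu\in H^1(\Si,\cO)\otimes\C^n$.
Near the maps in question, the stable sections of all these bundles form a smooth
space~$X$, and the original moduli space is $\{\nu=0\}$.
A contour integral gives an exact formula for $\nu$ on~$X$.
This replaces the gluing theory and its estimates.

In Section~\ref{resolving}, we divide $\nu$ by its evident factors.
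The main point is that one half of $\nu$ vanishes to second order along the
divisor of maps with a single rational tail, so that $\nu$ is a section of an
elementary modification of the obstruction bundle.
After this modification and at most two blowups, the zero scheme of $\nu$,
once the constraints are imposed, is a reduced finite set if $n=2$
and a nodal curve if $n=3$.

Section~\ref{topology} records how each step changes the Euler class,
and Section~\ref{computations} adds up the four resulting terms.
The general-position statements are proved in the appendix.

\subsection{Notation}
\label{notation}

Throughout, $n\in\{2,3\}$, coefficients are rational, and
$$m=(n+1)d-n=\sum_l(\mathrm{codim}\,\mu_l-1).$$
We write $K$ for the canonical bundle of $\Si$ and for its class,
$\sigma$ for the hyperelliptic involution, and $W$ for its six fixed points.
Let $\La=H^1(\Si,\cO)=H^0(\Si,K)^*$. Since $K$ has no base points,
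evaluation of one-forms gives an exact sequence of vector bundles on $\Si$,
\begin{equation}\label{seq}
0\lra T\Si\lra\La\otimes\cO\lra K\lra0.
\end{equation}

Suppose $\mathcal{C}\to B$ is a family of nodal curves, possibly disconnected,
with a map to~$\P^n$. Let $B_\mu\subset B$ be the closed set of curves that meet
every~$\mu_l$. We define
$$\eta:A_j(B)\lra A_{j-m}(B_\mu)$$
by pulling back to the $N$-th fiber power of $\mathcal{C}$, taking the refined
intersection with $\mu_1\times\ldots\times\mu_N$, and pushing forward.
This operation commutes with proper pushforwards, flat pullbacks, Gysin maps,
and Chern classes \cite[Chapter~6]{F}.
It does not change when a family of contracted curves is glued onto $\mathcal{C}$,
since any term in which a point ranges over a contracted curve pushes forward to zero.
If $B_\mu$ is compact, $\lr{c,B}$ denotes the degree of $\eta(c\cap[B])$.

Let $\cV_k$ be the quotient by the symmetric group $\mathfrak{S}_k$ of
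$$\cV_k'=\bigsqcup_{d_1+\ldots+d_k=d,\ d_i>0}
\M_{0,1}(\P^n,d_1)\times_{\P^n}\ldots\times_{\P^n}\M_{0,1}(\P^n,d_k).$$
It is a smooth stack of dimension $m+2(n-k)$; see~\cite{FP}.
Let $\ev$ be the common value at the marked points and $a=\ev^*c_1(\cO(1))$.
Let $L_i$ be the tangent line at the $i$-th marked point and $\psi_i=c_1(L_i^*)$;
we drop the index if $k=1$. Put $\tau_n=\lr{1,\cV_n}$.
In~\cite{Z1} the constrained points are kept as marked points.
By the usual comparison formula for cotangent lines, the class
$c_1(\mathcal{L}_i^*)$ used there is the pullback of our $\psi_i$,
so the intersection numbers are the same. The number $\tau_2^{(2)}(\mu)$ there
is $\lr{a^2,\cV_2}$.

Finally, let
$$P(t)=\begin{cases}t^2+3at+3a^2,&\text{if }n=2;\\
t^3+4at^2+6a^2t+4a^3,&\text{if }n=3.\end{cases}$$
The tensor product of $\ev^*T\P^n$ with a line bundle of class $t$ has top Chern
class $P(t)$ and total Chern class $P(1+t)$.

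\section{Analysis}
\label{analysis}

\subsection{The Basic Setup}
\label{setup}

Let $G=\M_{2,0}(\Si\times\P^n,(1,d))$. A point of $G$ is a degree-$d$ map
$f:C\to\P^n$, where $C$ is $\Si$ with trees of rational curves attached.
The virtual dimension of $G$ is $m$, and
\begin{equation}\label{rt}
\RT_{2,d}(\cdot;\mu)=\deg\eta[G]^{\vir}.
\end{equation}
Indeed, by the product formula~\cite{B2}, the right side is the Gromov--Witten
class of $\P^n$ with insertions $\mu$, evaluated on the fiber of
$\M_{2,N}\to\M_2$ over~$\Si$.
The composition laws, proved in \cite{RT} for the left side and in \cite{B1} for
the right, reduce both sides to the same counts of rational curves.

We call $f\in G$ a {\it ghost map} if it contracts $\Si$, and then put
$\ev(f)=f(\Si)$. Its {\it core} is the largest connected contracted subcurve
containing~$\Si$. The rational trees attached to the core are its {\it branches}.
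The {\it root} of a branch is the component that meets the core; $f$ is not
constant on it.
By Proposition~\ref{general}, $G_\mu$ is the disjoint union of a compact set
$Z_\mu$ of ghost maps and a finite set which contributes
$|\cH_{\Si,d}(\mu)|$ to~\eqref{rt}. We define $CR(\mu)$ to be the contribution
of $Z_\mu$, so that
\begin{equation}\label{split}
|\cH_{\Si,d}(\mu)|=\RT_{2,d}(\cdot;\mu)-CR(\mu).
\end{equation}

For a hyperplane $H\subset\P^n$, let $T_H$ be the vector space of translations of
the affine space $\P^n-H$. It acts on $\P^n$ by projective transformations.
These spaces form a vector bundle $T$ over the dual projective space~$\check\P^n$.
Cover $\Si$ by two affine open sets and lift $\La$ linearly to a space of
functions on their intersection. Using $\nu\in\La\otimes T_H$ as a transition
function, we obtain a $\P^n$-bundle over $\Si$. The complement of $H$ in it is the
torsor under $\cO_\Si\otimes T_H$ of class~$\nu$.
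These $\P^n$-bundles form a smooth projective family over the total space
of~$\La\otimes T$.

Let $\overline X$ be the space of genus-two stable maps of class $(1,d)$ to the
members of this family. We regard $\nu$ as a section of $\La\otimes T$ over
$\overline X$. Its zero scheme is $G\times\check\P^n$. Put
$$\Om=\big\{(f,H)\in Z_\mu\times\check\P^n:\ \ev(f)\notin H\big\}.$$
At a ghost map with $\ev(f)\notin H$ we have $T_H=T_{\ev(f)}\P^n$.

Let $\mathfrak{B}$ be the stack of curves consisting of $\Si$ with rational trees
attached. It is smooth of dimension zero, and the Fulton--MacPherson spaces
$\Si[M]$ are smooth charts for it.

\begin{lmm}
\label{smooth}
Near $\Om$, the map $\overline X\to\mathfrak{B}\times\check\P^n$ is smooth, and
$\overline X$ is a manifold of the expected dimension $m+3n$.
\end{lmm}

\pf The obstructions to extending $f$ over a deformation of $(C,H,\nu)$ lie in
$H^1(C,f^*T\P^n)$. Since $T\P^n$ is globally generated, restriction to $\Si$
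identifies this space with $\La\otimes T_{\ev(f)}\P^n$.
The obstruction attached to a first-order change $\dot\nu$ of the transition
function is the class of the cocycle $\dot\nu$, which is $\dot\nu$ itself.
Thus changes of $\nu$ surject onto the obstruction space, and the map is smooth of
relative dimension $\chi(f^*T\P^n)+2n=m+2n$.
The points of $\Om$ have no automorphisms by Proposition~\ref{general}. \done

Let $X\subset\overline X$ be a smooth Zariski neighborhood of $\Om$ such that
$X_0=\{\nu=0\}\subset X$ satisfies $(X_0)_\mu=\Om$.
The fibers of $\Om\to Z_\mu$ are copies of $\C^n$, so the Borel--Moore homology
of $\Om$ in degree $2n$ is $H_0(Z_\mu)$.
For $\alpha\in A_{m+n}(X_0)$, let $\lr\alpha$ be the degree of $\eta\alpha$
under this identification.
If $\alpha$ is the restriction of $\alpha'\times[\check\P^n]$, then
$\lr\alpha$ is the degree of the part of $\eta\alpha'$ on~$Z_\mu$.

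Write $\eu(V,s)$ for the top Chern class of a bundle $V$, localized on the zero
scheme of a section~$s$ \cite[\S14.1]{F}.
Virtual classes commute with Gysin pullback along the base of a
family~\cite{BF}, and $[X]^{\vir}=[X]$ by Lemma~\ref{smooth}.
Hence $\eu(\La\otimes T,\nu)$ is the restriction of
$[G]^{\vir}\times[\check\P^n]$, and
\begin{equation}\label{cr}
CR(\mu)=\blr{\eu(\La\otimes T,\nu)}.
\end{equation}

Shrinking $X$ around $\Om$ changes none of these numbers, so local statements need
only be checked at points over~$\Om$.
Each cycle that we meet in $X_0$, or in a blowup above it, is an open subset of a
product $Y\times\check\P^n$ containing all the points over~$\Om$.
We denote it simply by~$Y$.

\subsection{Structure Theorem}
\label{structure}

Fix $b\in\Om$, with $k$ branches. Choose a basis $\om_1,\om_2$ of $H^0(\Si,K)$ with
$\om_1\ne0$ at the nodes that lie on~$\Si$. On small discs about these nodes, write
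$$\om_1=dy,\qquad \om_2=h(y)\,dy.$$
Thus $y$ is a coordinate on each disc, and $h$ is the hyperelliptic map.
Let $\nu_1,\nu_2$ be the pairings of $\nu$ with $\om_1,\om_2$; they are sections of~$T$.

Near $b$, the universal curve is pulled back from some $\Si[M]$, and we use the
standard charts of~\cite{FM}. Each rational component $j$ has an affine
coordinate~$y_j$, infinite at the node leading towards~$\Si$.
It is glued to the preceding component $j'$ by
\begin{equation}\label{glue}
y_{j'}=x_j+v_jy_j,
\end{equation}
where $y_{j'}=y$ if $j'$ is~$\Si$.
By Lemma~\ref{smooth}, the smoothing parameters $v_j$ and the positions $x_j$
of the nodes on $\Si$ are part of a coordinate system on~$X$.
Label the roots of the branches by $i=1,\ldots,k$. Composing the
relations~\eqref{glue} gives
$$y=\xi_i+\rho_iy_i,$$
where $\rho_i$ is the product of the $v_j$ along the path from $\Si$ to the $i$-th root.

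The neck at the $i$-th root is $\zeta w=v_i$, where $\zeta=v_iy_i$ and $w=1/y_i$.
Trivialize the torsor over each disc, holomorphically in the parameters.
On the neck, $f$ is then a holomorphic $T$-valued function, and so
\begin{equation}\label{neck}
f=f_i(\zeta)+\sum_{r\ge1}D_i^{(r)}w^r.
\end{equation}
Here $f_i$ is a power series, and all coefficients are holomorphic on $X$ near~$b$.
Where $v_i=0$, the $D_i^{(r)}$ are the Taylor coefficients of the $i$-th branch.

\begin{thm}
\label{str}
Near $b$,
$$\nu_1=\sum_{i=1}^k\rho_iD_i^{(1)},\qquad
\nu_2=\sum_{i=1}^k\sum_{r\ge1}\frac{h^{(r-1)}(\xi_i)}{(r-1)!}\,\rho_i^rD_i^{(r)}.$$
\end{thm}

\pf By continuity, we may assume that the domain is smooth, and so equal to~$\Si$.
Fix a large constant $c$. Outside the discs $\{|y_i|<c\}$, the map $f$ is close to
the constant $\ev(b)$, and so is a section of the torsor of class~$\nu$.
Comparing it with the trivializations over these discs shows that $\nu$ is
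represented by the cocycle $f$ on their boundary annuli.
With the sign of Serre duality fixed accordingly, the pairing of $\nu$ with
$\om=g(y)\,dy$ is
$$\frac1{2\pi\sqrt{-1}}\sum_i\oint_{|y_i|=c}f\,g(\xi_i+\rho_iy_i)\,\rho_i\,dy_i.$$
Now substitute~\eqref{neck}. The term $f_i(v_iy_i)$ is holomorphic on the disc and
contributes nothing. The term $D_i^{(r)}y_i^{-r}$ contributes
$\rho_i^rD_i^{(r)}g^{(r-1)}(\xi_i)/(r-1)!$. Take $g=1$ and $g=h$. \done

\section{Contributions to the Euler Class}
\label{topology}

We denote by $\{c\}_j$ the codimension-$j$ part of a class~$c$.

\begin{lmm}
\label{euler}
Let $s$ be a section of a vector bundle $V$ of rank $r$ on a smooth variety~$X$.\\
(1) Suppose $s$ vanishes on a smooth subvariety $Y$ with normal bundle~$N_Y$.
Let $\pi$ be the blowup along $Y$, with exceptional divisor $E$, and let $s'$ be
the induced section of $\pi^*V(-E)$. Then
$$\eu(V,s)=\big\{c(V)/c(N_Y)\big\}_{r-\mathrm{codim}\,Y}\cap[Y]
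+\pi_*\eu\big(\pi^*V(-E),s'\big).$$
(2) Suppose $D$ is a smooth divisor, $0\to Q'\to V|_D\to Q\to0$ is an exact
sequence of vector bundles, and $s|_D$ lies in~$Q'$. Let $s'$ be the induced section
of the locally free sheaf $V'=\ker(V\to Q)$. Then, on $s^{-1}(0)\cup D$,
$$\eu(V,s)=c_{\mathrm{top}}(Q')\big\{c(Q)/(1+D)\big\}_{\mathrm{rk}\,Q-1}\cap[D]
+\eu(V',s').$$
\end{lmm}

\pf (1) This is the residual intersection formula on the blowup
\cite[Theorem~9.2, Example~14.1.4]{F}, pushed forward by \cite[Corollary~4.2.2]{F}.

(2) On the total space of $V'$, the map $V'\to V$ defines a section $t$ of the
pullback of~$V$. Let $v$ be a local equation of $D$. In frames adapted to $Q'$, we have
$t(\alpha,\beta)=(\alpha,v\beta)$.
Thus $t$ vanishes on $Y=\{\alpha=v=0\}$, which is the kernel of $V'|_D\to Q'$,
and $c(N_Y)=(1+D)c(Q')$.
On the blowup along $Y$, the induced section has zeros only in the chart where
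$v$ defines the exceptional divisor. There it equals $(\alpha/v,\beta)$, so it
cuts out the proper transform of the zero section $X$ transversally. By~(1),
$$\eu(V,t)=\big\{c(Q)/(1+D)\big\}_{\mathrm{rk}\,Q-1}\cap[Y]+[X].$$
Apply the Gysin map of the embedding $s':X\to V'$. It takes $\eu(V,t)$ to $\eu(V,s)$,
$[X]$ to $\eu(V',s')$, and $[Y]$ to $c_{\mathrm{top}}(Q')\cap[D]$. \done

\section{Resolving the Section $\nu$}
\label{resolving}

\subsection{A Modification and Two Blowups}
\label{blowups}

Gluing rational curves onto the universal curve over $\Si[k]$ defines a map
$$Z_k\equiv\big(\Si[k]\times\cV_k'\big)/\mathfrak{S}_k\lra X_0,\qquad k=1,2,3.$$
A preimage of $b\in\Om$ is a set of $k$ nodes whose removal separates a
contracted subcurve containing $\Si$ from $k$ rational trees.
Since $b$ has at most three branches and is stable, there is at most one such set.
Conversely, where these nodes persist, $f|_\Si$ is a global section of the torsor;
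so $\nu=0$ and the subcurve is contracted.
Thus $Z_k$ is a submanifold of $X$, cut out by the $k$ parameters $v_j$ of these nodes.
Its normal bundle is the sum over the nodes of the tensor products of the two tangent lines.
If $n=2$, we may assume that $Z_3$ is empty.

In particular, $Z_1=\Si\times\cV_1$ is a divisor. We write $z$ for its class and
$v$ for a local equation, which is a unit if $b\notin Z_1$. We have
\begin{equation}\label{z}
z|_{Z_1}=-K-\psi.
\end{equation}
If $b\in Z_1$ and $x$ is the position of the node on $\Si$, then $v$ divides every
$\rho_i$ and every $\xi_i-x$.
Pull back \eqref{seq} to $Z_1$ and define a rank-two bundle on $X$ by
$$\cI=\ker\big(\La\otimes\cO_X\lra K|_{Z_1}\big)\otimes\cO(-Z_1).$$
Since $T_x\Si\subset\La$ is spanned by $(1,h(x))$, the coordinates of $\nu$ in a
suitable local frame of $\cI$ are
\begin{equation}\label{frame}
\nu_1/v\qquad\text{and}\qquad\big(\nu_2-h(\xi_1)\nu_1\big)/v^2.
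\end{equation}
By Theorem~\ref{str}, both lie in the ideal $(\rho_1/v,\ldots,\rho_k/v)$.
In particular, $\nu$ is a section of $\cI\otimes T$.

Let $\widetilde X$ be obtained from $X$ by blowing up $Z_2$ and then the proper
transform of~$Z_3$. Let $E_2$ and $E_3$ be the exceptional divisors, and $E=E_2+E_3$.
We claim that the ideal $(\rho_1/v,\ldots,\rho_k/v)$ pulls back to $\cO(-E)$.
For $k=1$ it is trivial, and for $k=2$ it is the ideal of~$Z_2$.
For $k=3$ it is the ideal of $Z_3$ if $b\notin Z_2$. In the remaining case,
$$(\rho_1,\rho_2,\rho_3)=v\,(v'v_1,\,v'v_2,\,v_3),\qquad
Z_2=\{v'=v_3=0\},\qquad Z_3=\{v_1=v_2=v_3=0\}.$$
In one chart of the first blowup, the ideal becomes $(v_3)$. In the other it becomes
$v'\cdot(v_1,v_2,v_3/v')$, and the last factor is the ideal of the proper transform
of~$Z_3$. This proves the claim.

Therefore $\nu$ induces a section $s$ of $\cI(-E)\otimes T$ over~$\widetilde X$.
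Let $\ve$ be a local equation of $E$, and write $\rho_i=v\ve u_i$.
The functions $u_i$ have no common zero. By \eqref{frame}, the components of $s$ are
\begin{equation}\label{s}
s_1=\sum_iu_iD_i^{(1)},\qquad s_2=\frac{\nu_2-h(\xi_1)\nu_1}{v^2\ve}.
\end{equation}

The equations of the two centers do not involve $v$.
So the preimage of $Z_1$ is $\Si\times\widetilde\cV_1$, where
$\widetilde\cV_1$ is obtained from $\cV_1$ by blowing up
$$Y_2=\cV_2\qquad\text{and then}\qquad Y_3=\big(\M_{0,4}\times\cV_3'\big)/\mathfrak{S}_3.$$
On $Z_1$, the function $\nu_1/v$ represents the section $\mathcal{D}$ of
$L^*\otimes T$ given by the derivative of the map at the marked point.
This holds by Theorem~\ref{str} on the dense set where there is one branch,
and hence everywhere.
Thus $s_1$ restricts to the induced section of $L^*\otimes T(-E)$ on $\widetilde\cV_1$.
We denote its zero scheme by $\cS_1$; this is the locus of cuspidal curves.

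If $n=3$, let $\cS_2\subset\P(L_1\oplus L_2)$ be the zero scheme of
$u_1D_1^{(1)}+u_2D_2^{(1)}$ over the part of $\cV_2$ where neither marked point
lies on a contracted component. This is the locus of pairs of tangent curves.

\subsection{The Residual Zero Scheme}

Let $R\subset\widetilde X$ be the zero scheme of $s$. Let $\Delta,\Gamma\subset\Si^2$
be the diagonal and the graph of~$\sigma$.
Since $\Si[2]=\Si^2$, the normal bundle of $Z_2$ is
\begin{equation}\label{n2}
N_{Z_2}=\bigoplus_{i=1,2}T_{x_i}\Si(-\Delta)\otimes L_i.
\end{equation}
Over $\Gamma$, the two lines $T_{x_i}\Si$ coincide as subspaces of~$\La$.
So the part of $E_2=\P(N_{Z_2})$ over $\Gamma$ is $\Gamma\times\P(L_1\oplus L_2)$,
up to the action of $\mathfrak{S}_2$, which we omit from the notation.

\begin{prp}
\label{residual}
The schemes $\cS_1$ and $\cS_2$ are cut out transversally.\\
(1) If $n=2$, then $R=W\times\cS_1$, and $s$ is transverse to zero.\\
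(2) If $n=3$, then $R$ is a reduced local complete intersection of codimension five,
disjoint from $E_3$. It is the union of
$$R_1=W\times\cS_1\qquad\text{and}\qquad R_2=\Gamma\times\cS_2.$$
Near $R_1\cap R_2$, its ideal is $(s_1,t,v\ve)$ for a function $t$ such that
$s_1,t,v,\ve$ are part of a coordinate system. There $R_1$ is given by $v=0$ and
$R_2$ by $\ve=0$. In particular, $\cS_1$ meets $E_2$ transversally along~$\cS_2$.
\end{prp}

\pf Consider a point of $\widetilde X$ over $b\in\Om$. We go through the three types of
$b$ in Proposition~\ref{general}. We use the following remark: if $A$ and $B$ are
pointwise independent vector-valued functions, then the components of
$\alpha A+\beta B$ generate the ideal $(\alpha,\beta)$.

(G1) The vectors $D_i^{(1)}$ are independent, so $s_1\ne0$.

(G2) Here $k=1$, $\xi_1=x$, $\rho_1=v$, and $\ve=1$. By Theorem~\ref{str},
$$s_1=D^{(1)},\qquad s_2=h'(x)D^{(2)}+\tfrac12v\,h''(x)D^{(3)}+O(v^2).$$
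The vectors $D^{(2)}$ and $D^{(3)}$ are independent. The function $h'$ vanishes
exactly on $W$, and its zeros are simple.
So the ideal of $R$ is $(D^{(1)},h'(x),v)$.
By Lemma~\ref{jets}, $D^{(1)}$ is transverse to zero on~$\cV_1$.
Hence $R=W\times\cS_1$ near this point, and it is smooth of codimension $n+2$.

(G3) Here $n=3$, $k=2$, and $\ve=0$ at our point.
If $s_1=0$, then $u_1$ and $u_2$ are both nonzero, and we normalize
$(u_1,u_2)=(1,u)$.
We may take $v=\xi_2-\xi_1$. Indeed, if $b\in Z_1$, we place the two branches at
$0$ and $1$ on the rational component of the core. If $b\notin Z_1$, we choose $y$
with disjoint ranges on the two discs.
By Theorem~\ref{str},
\begin{align*}
s_1&=D_1^{(1)}+uD_2^{(1)},\\
s_2&=u\,\frac{h(\xi_2)-h(\xi_1)}{\xi_2-\xi_1}\,D_2^{(1)}
+\ve\Big(h'(\xi_1)D_1^{(2)}+u^2h'(\xi_2)D_2^{(2)}\Big)+O(v\ve^2).
\end{align*}
The divided difference is a local equation of $\Gamma$, so $s$ can vanish at our
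point only if $(\xi_1,\xi_2)\in\Gamma$.
In that case, since $\sigma^*\om_1=-\om_1$, we can also arrange that
$y\circ\sigma=-y$. Then $h(y)=g(y^2)$ with $g'\ne0$.
Put $t=\xi_1+\xi_2$. The divided difference is $t$ times a unit, and
$$h'(\xi_2)\equiv-h'(\xi_1)\equiv v\,g'(\xi_1^2)\pmod t.$$
Therefore $s_2=tA+v\ve B$, where at our point $A$ and $B$ are nonzero multiples of
$$D_2^{(1)}\qquad\text{and}\qquad u^2D_2^{(2)}-D_1^{(2)}.$$
These vectors are independent, so the ideal of $R$ is $(s_1,t,v\ve)$.
The equations $t=\ve=0$ define $\Gamma\times\P(L_1\oplus L_2)$.
On the first factor, $v$ is a unit or a local coordinate. On the second,
$s_1$ is transverse to zero by Lemma~\ref{jets}.
Finally, $t=v=0$ means that the point lies over $Z_1$ and the node on $\Si$ lies in~$W$.
\done

\subsection{Summary of Section~\ref{resolving}}

We pass from $(\La\otimes T,\nu)$ to $(\cI(-E)\otimes T,s)$ in four steps.
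First apply Lemma~\ref{euler}(1) with $Y=Z_1$.
Next apply Lemma~\ref{euler}(2) with $D=Z_1$ and the sequence \eqref{seq}
tensored with $T(-Z_1)$; this produces $\cI\otimes T$.
Then apply Lemma~\ref{euler}(1) to $Z_2$, and finally to the proper transform of~$Z_3$.
By~\eqref{cr},
\begin{equation}\label{sum}
CR(\mu)=CR_1+CR_2+CR_3+CR_{\res},
\end{equation}
where $CR_k$ is the sum of the terms supported on $Z_k$, and
$CR_{\res}=\lr{\eu(\cI(-E)\otimes T,s)}$.

\section{Computations}
\label{computations}

\subsection{The Numbers $CR_1$, $CR_2$, and $CR_3$}

\begin{lmm}
\label{cr1}
If $n=2$, $CR_1=\lr{16\psi^2+54a\psi+60a^2,\cV_1}$. If $n=3$,
$$CR_1=\blr{56\psi^4+288a\psi^3+604a^2\psi^2+648a^3\psi,\cV_1}.$$
\end{lmm}

\pf For a bundle $Q$ of rank $r$, we have the polynomial identity
$$\{c(Q)/(1+z)\}_{r-1}=\big(c_r(Q)-c_r(Q(-Z_1))\big)/z.$$
So the two terms on $Z_1$ telescope to
$$\frac{P(-K)P(K)-P(-K-z)P(K-2z)}{z}.$$
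Substitute \eqref{z} and compute in $\mathbb{Q}[K,a,\psi^{\pm1}]/(K^2,a^{n+1})$,
where $P(-K)P(K)=0$. The class becomes $P(\psi)P(2\psi+3K)/(\psi+K)$.
Taking the coefficient of $K$, which has degree two, gives
$$CR_1=2\Big\langle\frac{3P(\psi)P'(2\psi)}{\psi}-\frac{P(\psi)P(2\psi)}{\psi^2},
\cV_1\Big\rangle.$$
In increasing powers of $a$, the coefficients of the two fractions are
$(12,45,63)$ and $(4,18,33)$ if $n=2$.
They are $(36,192,426,504)$ and $(8,48,124,180)$ if $n=3$. \done

On $Z_k$ with $k=2,3$, let $K_i$ be the pullback of $K$ by the $i$-th point $x_i\in\Si$.
All the $x_i$ agree on the divisor $Z_1\cap Z_k$.
So for each $i$, \eqref{seq} gives an exact sequence of bundles on $Z_k$,
\begin{equation}\label{iseq}
0\lra T_{x_i}\Si(-Z_1)\lra\cI\lra K_i(-2Z_1)\lra0.
\end{equation}

\begin{lmm}
\label{cr2}
If $n=2$, $CR_2=-12\tau_2$. If $n=3$,
$$CR_2=-\blr{396a^2+160a(\psi_1+\psi_2)+28(\psi_1^2+\psi_2^2)+24\psi_1\psi_2,\cV_2}.$$
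\end{lmm}

\pf On $Z_2$ we have $z=\Delta$. By \eqref{iseq} and \eqref{n2},
$$\frac{c(\cI\otimes T)}{c(N_{Z_2})}
=\frac{P(1+r_1)P(1+r_2)}{(1-\psi_1-\beta_1)(1-\psi_2-\beta_2)},$$
where $r_1=-K_1-\Delta$, $r_2=K_1-2\Delta$, and $\beta_i=K_i+\Delta$.
On $\Si^2$ we have $K_1K_2=4$, $K_i\Delta=2$, and $\Delta^2=-2$. Hence
$$r_1r_2=-2,\quad r_1^2+r_2^2=-14,\quad(r_1+r_2)\beta_i=0,\quad
\beta_i^2=2,\quad\beta_1\beta_2=6.$$
Put $g_i=(1-\psi_i)^{-1}$. Expanding to second order in the $r_i$ and $\beta_i$ and
integrating over $\Si^2$, we get
$$CR_2=\blr{P^2\,(2g_1^3g_2+6g_1^2g_2^2+2g_1g_2^3)-(7PP''+2P'^2)\,g_1g_2,\cV_2},$$
with $P,P',P''$ evaluated at~$1$.
If $n=2$, we need the constant term, which is $10-22$.
If $n=3$, we need the terms of degree two. Up to that degree,
\begin{gather*}
P^2=1+8a+28a^2,\qquad 7PP''+2P'^2=60+320a+676a^2,\\
2g_1^3g_2+6g_1^2g_2^2+2g_1g_2^3
=10+20(\psi_1+\psi_2)+32(\psi_1^2+\psi_2^2)+36\psi_1\psi_2.
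\end{gather*}
The four coefficients are thus $280-676$, $160-320$, $32-60$, and $36-60$. \done

\begin{lmm}
\label{cr3}
If $n=2$, $CR_3=0$. If $n=3$, $CR_3=36\tau_3$.
\end{lmm}

\pf Let $n=3$. Since $\dim\cV_3=m$, the number $CR_3$ is $\tau_3$ times an integral over
$\Si[3]$, on which $T$ and the $L_i$ are trivial.
The space $\Si[3]$ is the blowup of $\Si^3$ along the small diagonal $\delta$,
with exceptional class~$z$.
Let $\Delta$ now denote the sum of the three large diagonals of~$\Si^3$.
Then $Z_2$ cuts out the divisor $\Delta-3z$ on $Z_3$.
So the proper transform of $Z_3$ is isomorphic to $Z_3$, and $E_2=\Delta-3z$ on it.

By Subsection~\ref{blowups}, the proper transform is defined by the three functions
$\rho_i$, divided by a local equation of $Z_1+E_2$.
Its normal bundle is therefore $\bigoplus_iT_{x_i}\Si(-Z_1-E_2)$.
We apply \eqref{iseq} once for each $i$ to $\cI(-E_2)\otimes T=\cI(-E_2)^{\oplus3}$.
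This shows that the integral is
$$\int_{\Si[3]}\prod_{i=1}^3(K_i-2z-E_2)=\int_{\Si[3]}\prod_{i=1}^3(\alpha_i+z),
\qquad\alpha_i=K_i-\Delta.$$
On $\Si^3$,
$$K_1K_2K_3=8,\qquad\Delta\sum_{i<j}K_iK_j=24,\qquad\Delta^2\sum_iK_i=24,\qquad\Delta^3=-48,$$
so $\alpha_1\alpha_2\alpha_3=8-24+24+48=56$. Moreover $z\alpha_i\alpha_j=0$,
$z^2\alpha_i=-\alpha_i\cdot\delta=-8$, and $z^3=-\deg N_\delta=4$.
The total is $56-24+4=36$. \done

\subsection{The Number $CR_{\res}$}

We write $|\cS_{n-1}|=\lr{1,\cS_{n-1}}$.

\begin{lmm}
\label{crres}
If $n=2$, $CR_{\res}=6|\cS_1|$.
If $n=3$, $CR_{\res}=\lr{24a+42\psi,\cS_1}-26|\cS_2|$.
\end{lmm}

\pf The case $n=2$ is immediate from Proposition~\ref{residual}.
If $n=3$, that proposition and the excess intersection formula
\cite[Theorem~6.3]{F} give
$$CR_{\res}=\lr{\gamma,R_1}+\lr{\gamma,R_2},\qquad
\gamma=c_1\big(\cI(-E)\otimes T\big)-c_1(N_R)=8a-9z-6E_2-c_1(N_R).$$
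Here we used $c_1(\cI)=-3z$. The local equations $(s_1,t,v\ve)$ show that
$$c_1(N_R)|_{R_1}=c_1(N_{R_1})+E_2,\qquad c_1(N_R)|_{R_2}=c_1(N_{R_2})+z.$$

On $R_1=W\times\cS_1$ we have $z=-\psi$ and
$$c_1(N_{R_1})=z+c_1\big(L^*\otimes T(-E_2)\big)=4a+2\psi-3E_2.$$
So $\gamma=4a+7\psi-4E_2$, and
$\lr{\gamma,R_1}=\lr{24a+42\psi,\cS_1}-24|\cS_2|$.

On a fiber $\Gamma$ of $R_2\to\cS_2$, the degree of $a$ is $0$ and that of $z$
is $\Gamma\cdot\Delta=6$. By \eqref{n2}, the degree of $E_2$ is $-2-6=-8$.
The degree of $N_{R_2}$ is $\Gamma^2+E_2\cdot\Gamma=-10$.
So $\gamma$ has degree $-54+48-(-10+6)=-2$, and $\lr{\gamma,R_2}=-2|\cS_2|$. \done

\begin{lmm}
\label{cusps}
If $n=2$, $|\cS_1|=\lr{P(\psi),\cV_1}-\tau_2$. If $n=3$,
\begin{align*}
\lr{a,\cS_1}&=\lr{aP(\psi),\cV_1}-\lr{4a^2+a(\psi_1+\psi_2),\cV_2},\\
\lr{\psi,\cS_1}&=\lr{\psi P(\psi),\cV_1}-\tau_3,\\
|\cS_2|&=\lr{6a^2+4a(\psi_1+\psi_2)+\psi_1^2+\psi_1\psi_2+\psi_2^2,\cV_2}-3\tau_3.
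\end{align*}
\end{lmm}

\pf (1) Apply Lemma~\ref{euler}(1) to the section $\mathcal{D}$ of $L^*\otimes T$
over $\cV_1$, with centers $Y_2$ and then~$Y_3$.
On $Y_2$ we have $\psi=0$, and the normal bundle has Chern roots $-\psi_1,-\psi_2$.
Thus, in a neighborhood of $(\cV_1)_\mu$,
$$P(\psi)\cap[\cV_1]=\begin{cases}
[Y_2]+[\cS_1],&\text{if }n=2;\\
(4a+\psi_1+\psi_2)\cap[Y_2]+[Y_3]+[\cS_1],&\text{if }n=3,\end{cases}$$
where $[\cS_1]$ is pushed forward to~$\cV_1$.
On $\M_{0,4}$, the class $\psi$ has degree one and $a$ has degree zero.
This gives the three formulas involving~$\cS_1$.

(2) After the first blowup, $\mathcal{D}$ induces a section of $\cO(1)\otimes T$
on the exceptional divisor $\P(L_1\oplus L_2)$.
Its top Chern class pushes forward to the class on $\cV_2$ in the last formula.
Away from $Y_3$, its zero scheme is~$\cS_2$.
Near $Y_3$, it has zeros only in the second chart of Subsection~\ref{blowups},
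where it equals
$$v_1D_1^{(1)}+v_2D_2^{(1)}+(v_3/v')D_3^{(1)}.$$
The three vectors are independent by Proposition~\ref{general}.
So these zeros are transverse and form a copy of $Y_2\cap Y_3$.
As $\M_{0,4}$ has three boundary points, they contribute $3\tau_3$. \done

\subsection{The Final Formulas}
\label{final}

\noindent{\it Proof of Theorem~\ref{p3}:}
Lemmas~\ref{cr1}--\ref{cusps} give the following coefficients in~\eqref{sum}.
\begin{center}
\begin{tabular}{||c|cccc|cccc|c||}
\hline\hline
&\multicolumn{4}{c|}{$\cV_1$}&\multicolumn{4}{c|}{$\cV_2$}&$\cV_3$\\
&$a^3\psi$&$a^2\psi^2$&$a\psi^3$&$\psi^4$
&$a^2$&$a(\psi_1\!+\!\psi_2)$&$\psi_1^2\!+\!\psi_2^2$&$\psi_1\psi_2$&$1$\\
\hline
$\sum_kCR_k$&648&604&288&56&$-396$&$-160$&$-28$&$-24$&36\\
$CR_{\res}$&312&348&192&42&$-252$&$-128$&$-26$&$-26$&36\\
\hline
$CR(\mu)$&960&952&480&98&$-648$&$-288$&$-54$&$-50$&72\\
\hline\hline
\end{tabular}
\end{center}
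Together with \eqref{split}, this is the stated formula.
The invariant $\RT_{2,d}$ is computed by the composition laws of~\cite{RT}.
The K\"unneth decomposition of the diagonal of $\P^3$ reduces the other
terms to top intersections of divisors on the spaces $\M_{0,M}(\P^3,d')$.
These are computed by the algorithm of~\cite{P2}. \done

\noindent{\it Proof of Theorem~\ref{p2}:}
(1) The same lemmas give
\begin{equation}\label{crp2}
CR(\mu)=\blr{78a^2+72a\psi+22\psi^2,\cV_1}-18\tau_2.
\end{equation}
Put
$$M_j=\sum_{d_1+d_2=d}\binom{3d-2}{3d_1-1}(d_1d_2)^jn_{d_1}n_{d_2}.$$
Counting pairs of rational curves with a chosen point of intersection gives
$\tau_2=M_1/2$.

By Kleiman's theorem, the genus-zero stable maps through $\mu$ form a smooth complete curve,
transverse to the boundary. The bracket in \eqref{crp2} is an intersection
number on the universal curve over it.
This is a smooth ruled surface with $\tau_2$ singular fibers, each a pair of
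$(-1)$-curves, and $\psi$ is its relative canonical class. Hence
$$\lr{a^2,\cV_1}=n_d,\qquad\lr{\psi^2,\cV_1}=-\tau_2=-M_1/2.$$
The class $2a+d\psi$ has degree zero on fibers, and degrees $\pm(d_1-d_2)$ on the
components of a singular fiber of type $(d_1,d_2)$.
It is therefore numerically a combination of fiber components.
Its square is the sum of $-(d_1-d_2)^2$ over the singular fibers, which is
$2M_2-d^2M_1/2$.
It follows that $\lr{a\psi,\cV_1}=(M_2-2n_d)/(2d)$, and so
$$CR(\mu)=78n_d+\frac{36M_2-72n_d}{d}-20M_1.$$

(2) To find $\RT_{2,d}$, degenerate $\Si$ to two rational curves meeting at three
points, and apply the composition laws at the three nodes.
If both degrees are positive, all six node insertions must be lines, and these terms
sum to~$M_3$. If one component has degree zero, its insertions must be two lines and
the unit class, in one of three orders. Each such term is $d^2n_d$.
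Thus $\RT_{2,d}(\cdot;\mu)=6d^2n_d+M_3$. By \eqref{split},
$$n_{2,d}=3(d^2-1)n_d-\frac{36(d-1)}{d}n_d+\frac12M_3-\frac{18}{d}M_2+10M_1.$$

(3) Kontsevich's recursion \cite{KM}, \cite[p.~363]{RT} can be written as
$$6(d-1)(3d-2)n_d=(3d+6)M_2-2d^2M_1.$$
Using it to eliminate the second term above, we obtain
$$n_{2,d}=3(d^2-1)n_d+\frac12M_3+14M_1-\frac{72M_2-8M_1}{3d-2},$$
which is Theorem~\ref{p2}. \done

As a check, for $d=4$ we have $n_4=620$ and $(M_1,M_2,M_3)=(4248,13752,45288)$.
This gives $n_{2,4}=14{,}400$, the value listed in~\cite{Z1}.

\section{Appendix}

\subsection{Jets of Rational Curves}

\begin{lmm}
\label{jets}
Let $C$ be a nodal curve of genus zero, $f:C\to\P^n$ a map, and $x$ a smooth point
on a component where $f$ has degree at least $r$.
Then the $r$-jet at $x$ is a submersion on the space of maps $C\to\P^n$ near~$f$.
\end{lmm}

\pf It suffices to show that $H^1(C,f^*T\P^n(-(r+1)x))=0$.
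By the Euler sequence, we may replace $T\P^n$ by $\cO(1)$.
The resulting line bundle has degree at least $-1$ on the component containing $x$,
and nonnegative degree on the others.
Adding the components of the tree one at a time shows that its $H^1$ vanishes. \done

\subsection{Dimension Counts}

As in \eqref{neck}, $D_i^{(r)}$ denotes the $r$-th Taylor coefficient of the $i$-th
branch of a ghost map at the point where it meets the core.
The conditions below do not depend on the choice of coordinates.
Type (G2) is an ordinary cusp, and type (G3) is an ordinary tacnode.

\begin{prp}
\label{general}
Let $\mu$ be general.\\
(1) The maps in $G_\mu$ that are not ghost maps are finite in number.
They contribute $|\cH_{\Si,d}(\mu)|$ to $\deg\eta[G]^{\vir}$.\\
(2) Every ghost map in $G_\mu$ has no nontrivial automorphisms, has $k\le n$
branches, and is of one of the following types:
\begin{itemize}
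\item[(G1)] $D_1^{(1)},\ldots,D_k^{(1)}$ are linearly independent;
\item[(G2)] $k=1$, $D^{(1)}=0$, and $D^{(2)},D^{(3)}$ are linearly independent;
\item[(G3)] $n=3$, $k=2$, $D_1^{(1)}+uD_2^{(1)}=0$ for some $u\ne0$, and
$D_2^{(1)}$ and $u^2D_2^{(2)}-D_1^{(2)}$ are linearly independent.
\end{itemize}
\end{prp}

\pf By Kleiman's theorem, $B_\mu$ is empty for any given family of curves with
$\dim B<m$. A connected union of rational curves of total degree $d'$ is the image
of a point of $\M_{0,0}(\P^n,d')$. If $d'<d$, this space has dimension at most
$(n+1)d-4<m$. Hence:
\begin{itemize}
\item[($*$)] no connected union of rational curves of total degree less than $d$
meets every $\mu_l$.
\end{itemize}

(1) Let $f\in G_\mu$ have degree $d_0>0$ on~$\Si$.
There are no maps with $d_0=1$.
If $d_0=2,3$, then $f(\Si)$ is a line by Riemann--Roch, which contradicts~($*$).
So $d_0\ge4$, and $H^1(C,f^*T\P^n)=0$ by the Euler sequence.
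Where $d_0\ge4$, the space $G$ is thus smooth over $\mathfrak{B}$ and has dimension $m$.
The maps with singular domain form a smaller-dimensional subset of it.

The maps with smooth domain form an open subset of a projective bundle over
$\mathrm{Pic}^d(\Si)$. A general one is birational onto its image, because a general
line bundle of degree at least four defines a birational map.
Thus $f$ has smooth domain and is birational onto its image.
By Kleiman's theorem, the constraints cut out the finite set $\cH_{\Si,d}(\mu)$
transversally.

(2) By ($*$), a ghost map in $G_\mu$ sends its noncontracted components birationally
onto distinct curves. So it has no automorphisms.
Its branches define a point of $(\cV_k)_\mu$. Since $\dim\cV_k=m+2(n-k)$, we have
$k\le n$, and this point avoids any given locus of codimension greater than $2(n-k)$.
We compute codimensions by Lemma~\ref{jets}, one topological type of the branches at a time.

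If $k=n$, dependence of the $D_i^{(1)}$ has codimension one. So (G1) holds.

Suppose $k=1$ and $D^{(1)}=0$. A root of degree at most two would then be a double
cover of a line, contrary to~($*$). So the root has degree at least three.
The locus where also $D^{(2)}$ and $D^{(3)}$ are dependent has codimension
$n+(n-1)>2(n-1)$. So (G2) holds.

Finally, suppose $n=3$, $k=2$, and the $D_i^{(1)}$ are dependent.
Neither is zero, since that has codimension three.
So $D_1^{(1)}+uD_2^{(1)}=0$ with $u\ne0$.
If both roots were lines, they would coincide, contrary to~($*$).
So one root has degree at least two.
The locus where also $D_2^{(1)}$ and $u^2D_2^{(2)}-D_1^{(2)}$ are dependent
then has codimension $2+2>2$. So (G3) holds. \done

\end{document}
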